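# A short proof that the colored Jones polynomial lifts to the relative Habiro ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Wheeler proved that the colored Jones polynomials of a knot are the specializations of one element of the Habiro ring of $\mathbb Z[t^{\pm1},\Delta(t)^{-1}]$ over $\mathbb Z[t^{\pm1}]$. We give a short proof that computes no entry of the $R$-matrix and no asymptotic expansion. It raises two intertwining relations to the $m$-th power and counts commutators. It also shows that, at a root of unity of any order $m$, the $k$-th Taylor coefficient has denominator dividing $\Delta(x^m)^{2k+1}$.

## 1. The theorem

Let $K\subset S^3$ be a knot and $\Delta\in\mathbb Z[t^{\pm1}]$ its Alexander polynomial, with $\Delta(1)=1$. Let $J_{K,n}(q)$ be its zero-framed colored Jones polynomial for the $n$-dimensional representation, normalized to be $1$ on the unknot.

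Fix primitive $m$-th roots of unity $\zeta_m$ such that $\zeta_{mm'}=\zeta_m\zeta_{m'}$ for coprime $m,m'$, and $\zeta_{p^a}^p=\zeta_{p^{a-1}}$ for primes $p$. Put
$$A_m=\mathbb Z[\zeta_m][x^{\pm1},\Delta(x^m)^{-1}],\qquad \widehat A_m=A_m[[q-\zeta_m]].$$
For a prime $p$ and $N\ge1$, put
$$C_{m,p,N}=A_m[\zeta_{pm}][q]\big/(p,\,q-\zeta_{pm})^N .$$
In this ring $q-\zeta_m$ is nilpotent, because $\zeta_{pm}/\zeta_m$ has $p$-power order. Also $\Delta(x^{pm})$ is a unit, because it is congruent to $\Delta(x^m)^p$ modulo $p$. So there are homomorphisms
$$\widehat A_m\longrightarrow C_{m,p,N}\longleftarrow \widehat A_{pm}\tag{1}$$
fixing $x$, $q$ and the roots of unity. The *relative Habiro ring*
$$\mathcal H_\Delta=\mathcal H_{\mathbb Z[t^{\pm1},\Delta^{-1}]/\mathbb Z[t^{\pm1}]}$$
consists of the families $(f_m)\in\prod_{m\ge1}\widehat A_m$ such that $f_m$ and $f_{pm}$ have the same image in (1) for all $m,p,N$.

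This is [GW, Definition 1.1], written with $x=t^{1/m}$ on the $m$-th component. The Frobenius $t\mapsto t^p$ sends $t^{1/pm}$ to $t^{1/m}$, so it becomes $x\mapsto x$. The gluing equation of [GW] is an equality in $\varprojlim_N C_{m,p,N}$.

The specialization to Habiro's ring $\mathcal H_{\mathbb Z}\subset\prod_m\mathbb Z[\zeta_m][[q-\zeta_m]]$, written $t\mapsto q^\lambda$ in [GW], is $x\mapsto q^\lambda$ on each component. It is defined because $\Delta(q^{\lambda m})\equiv1$ modulo $q-\zeta_m$.

**Theorem.** *Let $K$ be a knot.*

**(a)** *There is a unique element $J_K=(f_m)\in\mathcal H_\Delta$ such that*
$$f_m|_{x=q^{n-1}}=J_{K,n}(q)\qquad\text{for all }m,n\ge1 .$$

**(b)** *For all $m\ge1$ and $k\ge0$, the coefficient of $(q-\zeta_m)^k$ in $f_m$ lies in $\Delta(x^m)^{-(2k+1)}\,\mathbb Z[\zeta_m][x^{\pm1}]$.*

### Previous results

Rozansky [R] constructed the expansion at $q=1$, with the exponent $2k+1$. Willetts [W] and Martel–Willetts [MW] found the constant term at every root of unity. The existence of the full expansions was conjectured by Habiro [H, Conjecture 7.4].

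Part (a) is the main theorem of Garoufalidis and Wheeler [GW, Theorem 1.3]. I know of two proofs.

* The proof in [GW] deforms a $q$-hypergeometric state sum by one variable per crossing. It uses asymptotic expansions of $q$-Pochhammer symbols at roots of unity, MacMahon's theorem, Lagrange inversion, and a distinguished solution of a system of Nahm equations.
* Fang and Zhou [FZ] prove a more general theorem, for all $\mathfrak{sl}_n$. They start from the integral cyclotomic expansion of Beliakova and Gorsky and prove a criterion for a Newton series to come from the relative Habiro ring. For $m>1$ they verify it by expanding braid operators into matrices of differential operators followed by substitutions. For $m=1$ they use the rational Kontsevich invariant.

For $m>1$, [FZ, §1.7] bounds the exponent in (b) by $1+Ck$, with $C$ depending on a braid presentation. Fang [F] obtains the exponent $2k+1$ at all roots of unity for the trefoil and the figure-eight knot.

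### What is new

The contribution is a simpler proof of (a), based on two changes.

1. The expansion of the $R$-matrix near a root of unity is replaced by a short commutator count (Lemma 3). It treats all orders $m\ge1$ and both signs of crossing at once.
2. Rationality is proved over $\mathbb Z[q^{\pm1},x^{\pm1}]$, for a single series $Z(s)$, and $J_K$ is its value at $s=1$. Integrality, gluing and specialization then follow because evaluating a fraction commutes with ring homomorphisms.

No cyclotomic expansion, Newton interpolation, Nahm equation or previously known loop expansion is used. The same count gives (b), which to my knowledge is new for general $K$, $m$ and $k$.

Several ideas are borrowed. Differentiating MacMahon's identity is Rozansky's method [R], also used in [FZ]. Splitting exponents modulo $m$ appears in [MW, GW, FZ], and auxiliary summation variables appear in [GW, FZ]. The passage from Verma modules to irreducible modules in Lemma 2 is standard; compare [HL, FZ]. The idea of letting the $R$-matrix act on central powers of the generators at a root of unity is found in [KR].

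Apart from the $q$-binomial theorem, we quote three classical facts: the $R$-matrix definition (4) of $J_{K,n}$, the Burau formula (5), and MacMahon's identity (9).

## 2. The trace series

Let $\Lambda=\mathbb Z[q^{\pm1},x^{\pm1}]$ and $M=\Lambda[z_1,\dots,z_r]$. All operators are linear over the ring of scalars, and a polynomial also denotes multiplication by that polynomial. Let $Q_j$ be the substitution $z_j\mapsto qz_j$. For $1\le i<r$ define the operators
$$Y_i=z_i+Q_iz_{i+1},\qquad X_i=x^{-1}z_iQ_{i+1}.$$

**Lemma 1.** *There is a unique operator $R_i$ on $M$ such that $R_i(1)=1$ and*
$$R_iY_i=Y_iR_i,\qquad R_iz_{i+1}=X_iR_i,\qquad R_iz_j=z_jR_i\quad(j\ne i,i+1).\tag{2}$$
*It is invertible and preserves degree. Uniqueness also holds after any change of scalars.*

*Proof.* The other variables can be treated as scalars, so take $r=2$, $i=1$ and drop the index $i$. The operator $Y$ commutes with $z_2$. It also commutes with $X$, since both products of $z_1Q_2$ and $Q_1z_2$ equal $qz_1z_2Q_1Q_2$. For $a,c\ge0$, the polynomials
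$$\begin{aligned}Y^az_2^c(1)&=z_1^az_2^c+(\text{lower degree in }z_1),\\ Y^aX^c(1)&=x^{-c}q^{ac}z_1^cz_2^a+(\text{lower degree in }z_2)\end{aligned}$$
are homogeneous of degree $a+c$. By triangularity, each family is a basis. The conditions on $R$ hold exactly when $R$ sends the first basis to the second. ∎

Present $K$ as the closure of a braid $\beta=\sigma_{i_1}^{\varepsilon_1}\cdots\sigma_{i_l}^{\varepsilon_l}$ on $r$ strands, with $\varepsilon_j=\pm1$, and let $w=\sum\varepsilon_j$. The permutation of $\beta$ is an $r$-cycle, so $r-1-w$ is even. Let $P$ be the substitution $z_1\mapsto0$, and put
$$T=P\cdot x^{(r-1-w)/2}(Q_1\cdots Q_r)^{-1}\cdot R_{i_1}^{\varepsilon_1}\cdots R_{i_l}^{\varepsilon_l}.\tag{3}$$
The graded trace of a degree-preserving operator $S$ on a polynomial ring is
$$\operatorname{Tr}_sS=\sum_{a\in\mathbb Z_{\ge0}^r}s^{|a|}\,[z^a]\,S(z^a),$$
where $[z^a]$ extracts a coefficient. Our series is
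$$Z(s)=\operatorname{Tr}_sT\in\Lambda[[s]].$$

We recall the definition of $J_{K,n}$; see [O, Chapter 4]. Work over $\mathbb Q(q^{1/4})$, and put $v=q^{1/2}$ and $\lambda=n-1$. The Verma module $W$ of quantum $\mathfrak{sl}_2$ has basis $e_a=F^ae_0$ for $a\ge0$, with $Ee_0=0$ and $He_a=(\lambda-2a)e_a$. The $e_a$ with $a>\lambda$ span a submodule $W'$, and $V=W/W'$ is the $n$-dimensional irreducible module.

The generator $F$ acts on a tensor product by $F\otimes1+v^{-H}\otimes F$. This action commutes with the braiding
$$\check R=\mathrm{flip}\circ\mathcal R,\qquad \mathcal R=v^{H\otimes H/2}\sum_{k\ge0}\gamma_k\,E^k\otimes F^k .$$
Here $\gamma_0=1$, and the other $\gamma_k$ are scalars whose values we do not need. If $\check R_\beta$ is the resulting action of $\beta$ on $V^{\otimes r}$, then
$$J_{K,n}(q)\,\mathrm{id}_V=v^{-w\lambda(\lambda+2)/2}\operatorname{tr}_{2,\dots,r}\big((1\otimes v^H\otimes\dots\otimes v^H)\,\check R_\beta\big).\tag{4}$$
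The opposite crossing convention replaces $K$ by its mirror image, which does not affect the theorem.

**Lemma 2.** *At $x=q^{n-1}$, the series $Z(s)$ is a polynomial in $s$, and its value at $s=1$ is $J_{K,n}(q)$.*

*Proof.* Use a subscript $j$ for the action on the $j$-th tensor factor. Identify $W^{\otimes r}$ with the polynomial ring by setting $1=e_0^{\otimes r}$ and $z_j=v^{-j\lambda}F_j$. Then $v^{H_j}=v^\lambda Q_j^{-1}$.

The braiding $\check R_i$ of the factors $i,i+1$ commutes with $z_j$ for $j\ne i,i+1$, and with
$$F_i+v^{-H_i}F_{i+1}=v^{i\lambda}Y_i .$$
Since $1\otimes F$ commutes with $E^k\otimes F^k$, we have $\mathcal R(1\otimes F)=(v^{-H}\otimes F)\mathcal R$. This says that
$$\check R_iz_{i+1}=q^{-\lambda}z_iQ_{i+1}\check R_i .$$
Finally, $\check R_i(1)=v^{\lambda^2/2}$. Lemma 1 therefore gives $\check R_i=v^{\lambda^2/2}R_i$ at $x=q^\lambda$.

Now take the $(e_0,e_0)$ entry of the right side of (4), with $W$ in place of $V$. Its terms are exactly the entries $[z^a]T(z^a)$ with $a_1=0$, because the scalar factors multiply to $v^{\lambda(r-1-w)}=x^{(r-1-w)/2}$. The other diagonal entries of $T$ vanish because of $P$.

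It remains to compare $W$ with $V$. Expand each of these entries as a sum, over labellings of the edges of the closed braid diagram by basis indices, of products of entries of $\check R^{\pm1}$. The operators $\mathcal R^{\pm1}$ preserve $W'\otimes W$ and $W\otimes W'$. So in a nonzero term, a strand that enters a crossing with a label greater than $\lambda$ also leaves with one.

As $K$ has one component, one such label would force all labels to exceed $\lambda$, contradicting $a_1=0$. Hence all labels are at most $\lambda$. These finitely many terms are the terms of (4). ∎

Let $B_i(t)$ be the $r\times r$ Burau matrix. It is the identity except for the block
$$\begin{pmatrix}1-t^{-1}&t^{-1}\\1&0\end{pmatrix}$$
in rows and columns $i,i+1$. Put
$$B_\beta=B_{i_1}^{\varepsilon_1}\cdots B_{i_l}^{\varepsilon_l},\qquad \pi=\operatorname{diag}(0,1,\dots,1),\qquad D(s,t)=\det\big(1-s\,\pi B_\beta(t)\big).$$
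Then $D(1,t)$ is the minor of $1-B_\beta(t)$ obtained by deleting the first row and column. It is classical that this minor is the Alexander polynomial up to a unit [B, Chapter 3], [KS]:
$$D(1,t)=\pm t^j\Delta(t)\quad\text{for some }j\in\mathbb Z.\tag{5}$$

As a check on conventions, $\beta=\sigma_1^3$ gives $D(1,t)=1-t^{-1}+t^{-2}$ and $Z=x^{-1}+sq^{-1}x^{-2}(1-x^{-1})+O(s^2)$. So $J_{K,2}=q^{-1}+q^{-3}-q^{-4}$, as expected for a trefoil.

## 3. Commutators with $m$-th powers

Fix $m\ge1$, and let $\Phi=\Phi_m(q)$ be the $m$-th cyclotomic polynomial. For operators on $M$, write $S\equiv S'$ if $S-S'$ maps $M$ into $\Phi M$.

Put $u_j=z_j^m$ and $L=\bigoplus_j\Lambda u_j$. We let $\pi$ and the Burau matrices, **evaluated at $t=x^m$**, act on $L$. Thus $B_i$ fixes $u_i+u_{i+1}$, sends $u_{i+1}$ to $x^{-m}u_i$, and fixes $u_j$ for $j\ne i,i+1$.

For an endomorphism $B$ of $L$, an element $\ell\in L$ and an operator $S$, define the twisted commutator
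$$\delta^B_\ell S=S\,\ell-B(\ell)\,S .$$
It satisfies the Leibniz rule
$$\delta^{BB'}_\ell(SS')=(\delta^B_{B'\ell}S)\,S'+S\,(\delta^{B'}_\ell S').\tag{6}$$

**Lemma 3.** *Let $B=\pi B_\beta$, $k\ge0$ and $h>2k$. For all $\ell_1,\dots,\ell_h\in L$, the operator $\delta^B_{\ell_1}\cdots\delta^B_{\ell_h}T$ maps $M$ into $\Phi^{k+1}M$.*

*Proof.* Let $\mathcal A$ be the $\Lambda$-algebra of operators generated by the $z_j$ and $Q_j^{\pm1}$, and let $\mathcal I=\{g\in\mathcal A: g\equiv0\}$.

*Step 1: elements of $\mathcal A$.* We have $Q_j^{\pm1}u_j-u_jQ_j^{\pm1}=(q^{\pm m}-1)u_jQ_j^{\pm1}$, and the other generators commute with $u_j$. Hence
$$\delta^{\mathrm{id}}_\ell\,\mathcal A\subset\Phi\mathcal A .\tag{7}$$

*Step 2: crossings.* The two summands of $Y_i$ satisfy $(Q_iz_{i+1})z_i=q\,z_i(Q_iz_{i+1})$. Also $\Phi$ divides the $q$-binomial coefficient $\binom mj_q$ for $0<j<m$, and $Q_j^m\equiv1$ for every $j$. With the $q$-binomial theorem, this gives
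$$Y_i^m\equiv u_i+u_{i+1},\qquad X_i^m\equiv x^{-m}u_i .$$
It follows that for every $\ell\in L$ there are $g,g'\in\mathcal A$ with
$$R_i\,g=g'R_i,\qquad g\equiv\ell,\qquad g'\equiv B_i(\ell).$$
Indeed, by linearity it suffices to treat $\ell=u_i+u_{i+1}$, $\ell=u_{i+1}$, and $\ell=u_j$ with $j\neq i,i+1$. By (2), the pairs $(Y_i^m,Y_i^m)$, $(u_{i+1},X_i^m)$ and $(u_j,u_j)$ work in these three cases.

The same statement holds for $R_i^{-1}$ and $B_i^{-1}$, because $R_i^{-1}g'=gR_i^{-1}$ and $B_i$ is bijective. Now
$$R_i\ell-B_i(\ell)R_i=R_i(\ell-g)+(g'-B_i(\ell))R_i ,$$
and likewise for the inverse. Therefore
$$\delta_\ell^{B_i^{\pm1}}R_i^{\pm1}\in R_i^{\pm1}\mathcal I+\mathcal I R_i^{\pm1}.\tag{8}$$

*Step 3: counting.* Consider formal words in the letters below. Each letter has a *type*, which is an endomorphism of $L$, and a *weight*. The last column says where its twisted commutators, taken with respect to its type, lie. The nonzero entries there are (7) and (8).

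| letter | type | weight | twisted commutators |
|---|---|---|---|
| $P$ | $\pi$ | 0 | $0$ |
| $R_i^{\pm1}$ | $B_i^{\pm1}$ | 0 | $R_i^{\pm1}\mathcal I+\mathcal IR_i^{\pm1}$ |
| an element of $\mathcal A$ | id | 0 | $\Phi\cdot\mathcal A$ |
| an element of $\mathcal I$ | id | 1 | $\Phi\cdot\mathcal A$ |
| $\Phi$ | id | 2 | $0$ |

The type of a word is the product of the types of its letters, and its weight is the sum of their weights. By the table, a twisted commutator of a letter is a sum of words of the same type and strictly larger weight. By (6), the same is true of every word.

By (3), $T$ is a word of type $B$ and weight $0$. So $\delta^B_{\ell_1}\cdots\delta^B_{\ell_h}T$ is a sum of words of weight at least $h>2k$. Each such word has at least $k+1$ letters of positive weight, and each of those letters maps $M$ into $\Phi M$. ∎

## 4. Rationality of the trace

**Lemma 4.** *Let $C$ be a commutative ring, $B$ an endomorphism of the module of linear forms in $C[u_1,\dots,u_r]$, and $S$ a degree-preserving operator on $C[u_1,\dots,u_r]$. Write $\delta_j=\delta^B_{u_j}$ and $\delta^\alpha=\delta_1^{\alpha_1}\cdots\delta_r^{\alpha_r}$. If $\delta^\alpha S=0$ whenever $|\alpha|>d$, then*
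$$\det(1-sB)^{d+1}\operatorname{Tr}_sS\in C[s].$$

*Proof.* Put $y_i=B(u_i)=\sum_jb_{ij}u_j$. Composition with $u_i$ on the right is the sum of $\delta_i$ and composition with $y_i$ on the left. All these operations commute. Applying the binomial theorem and evaluating on the polynomial $1$ gives
$$S(u^a)=\sum_{|\alpha|\le d}\binom a\alpha\,y^{a-\alpha}\,(\delta^\alpha S)(1).$$
The polynomial $(\delta^\alpha S)(1)$ is homogeneous of degree $|\alpha|$. So $\operatorname{Tr}_sS$ is a finite $C$-linear combination of the series
$$\Sigma_{\alpha,\gamma}=\sum_as^{|a|}\binom a\alpha\,[u^a]\big(y^{a-\alpha}u^\gamma\big),\qquad|\alpha|=|\gamma|\le d .$$
It suffices to show that each $\det(1-sB)^{d+1}\Sigma_{\alpha,\gamma}$ is a polynomial in $s$. For this we may take the $b_{ij}$ to be indeterminates over $\mathbb Z$ and specialize afterwards.

MacMahon's master theorem states that
$$\sum_as^{|a|}\,[u^a]\,y^a=\frac1{\det(1-sB)} .\tag{9}$$
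(The left side is $\sum_js^j\operatorname{tr}\operatorname{Sym}^jB$. So (9) is clear for diagonalizable complex matrices, and these are dense.)

Write $u^\alpha=u_{i_1}\cdots u_{i_h}$ and $u^\gamma=u_{j_1}\cdots u_{j_h}$, and apply $\partial^h/\partial b_{i_1j_1}\cdots\partial b_{i_hj_h}$ to (9). The left side becomes $\alpha!\,\Sigma_{\alpha,\gamma}$. The right side becomes a polynomial divided by $\det(1-sB)^{h+1}$. Since $h\le d$ and $\mathbb Z[b_{ij}]$ is torsion-free, $\det(1-sB)^{d+1}\Sigma_{\alpha,\gamma}$ has only finitely many nonzero coefficients in $s$. ∎

**Proposition 5.** *For all $m\ge1$ and $k\ge0$, the series $D(s^m,x^m)^{2k+1}Z(s)$ is a polynomial in $s$ modulo $\Phi_m(q)^{k+1}$.*

*Proof.* Decompose $M=\bigoplus_\rho z^\rho\Lambda[u_1,\dots,u_r]$, where $\rho$ runs over $\{0,\dots,m-1\}^r$. The diagonal blocks $T_\rho$ of $T$ are degree-preserving operators on $\Lambda[u_1,\dots,u_r]$, and
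$$Z(s)=\sum_\rho s^{|\rho|}\operatorname{Tr}_{s^m}T_\rho .$$
Elements of $L$ preserve each summand, so taking a diagonal block commutes with twisted commutators. By Lemma 3, each $T_\rho$ satisfies the hypothesis of Lemma 4 over $C=\Lambda/(\Phi^{k+1})$, with $B=\pi B_\beta(x^m)$ and $d=2k$. ∎

## 5. Proof of the theorem

Let $C$ be a commutative $\Lambda$-algebra. Call $Z$ *summable in $C$* if there is $G\in C[s]$ such that $G(1)$ is a unit and $GZ\in C[s]$. In that case define
$$Z_C=\frac{(GZ)(1)}{G(1)}\in C .$$
This does not depend on $G$: for another choice $G'$, set $s=1$ in the polynomial identity $G'\cdot(GZ)=G\cdot(G'Z)$. The following is then immediate.

> $(*)$ If $Z$ is summable in $C$ and $C\to C'$ is a homomorphism of $\Lambda$-algebras, then $Z$ is summable in $C'$, and $Z_C$ maps to $Z_{C'}$.

**Construction.** Let $A_{m,k}=\widehat A_m/(q-\zeta_m)^{k+1}$. In this ring $\Phi_m(q)^{k+1}=0$. By Proposition 5 and (5), $Z$ is summable in $A_{m,k}$, with $G=D(s^m,x^m)^{2k+1}$. By $(*)$, the elements $Z_{A_{m,k}}$ are compatible as $k$ varies. They define $f_m\in\widehat A_m$.

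**Denominators.** By Proposition 5, $(GZ)(1)$ lies in the image of $\Lambda$. By (5), $\Delta(x^m)^{2k+1}f_m$ is therefore congruent to an element of $\Lambda$ modulo $(q-\zeta_m)^{k+1}$. Taking the coefficient of $(q-\zeta_m)^k$ proves (b).

**Gluing.** For large $k$, the two maps in (1) factor through $A_{m,k}$ and $A_{pm,k}$. By $(*)$, they send both $f_m$ and $f_{pm}$ to $Z_{C_{m,p,N}}$. Hence $(f_m)\in\mathcal H_\Delta$.

**Specialization.** Make $C'=\mathbb Z[\zeta_m][q]/(q-\zeta_m)^{k+1}$ a $\Lambda$-algebra by $x\mapsto q^{n-1}$. By $(*)$, the specialization $A_{m,k}\to C'$ sends the class of $f_m$ to $Z_{C'}$. By Lemma 2 we may compute $Z_{C'}$ with $G=1$, and it equals $J_{K,n}(q)$. This holds for all $k$, so $f_m|_{x=q^{n-1}}=J_{K,n}(q)$.

**Uniqueness.** Suppose that $f\in\widehat A_m$ vanishes at $x=q^\lambda$ for all $\lambda\ge0$. Let $O=\mathbb Z[\zeta_m][[q-\zeta_m]]$. Since $\Delta(1)=1$, Taylor expansion at $x=1$ embeds $\widehat A_m$ in $O[[x-1]]$.

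The elements $q^{mj}$, for $j\ge0$, are distinct and lie in $1+(q-\zeta_m)O$. They can therefore be substituted for $x$ in this expansion, and they are zeros of $f$. As $O$ is a domain, for every $N$ the series $f$ is divisible by
$$\prod_{j=0}^{N-1}(x-q^{mj})\in(x-1,\;q-\zeta_m)^N .$$
Hence $f=0$.

So $J_K=(f_m)$ is determined by the polynomials $J_{K,n}$. In particular, it depends only on $K$ and not on the braid $\beta$. This proves (a). ∎
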